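\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,text={15.5cm,25.2cm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Gm}{\Gamma}
\newcommand{\Cl}{C^{*}_{\lambda}}
\newcommand{\Cu}{C^{*}_{u}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Compact operators and the invariant uniform Roe algebra]{On diagonals of compact operators and the invariant uniform Roe algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsura and Uuye proved that a countable discrete exact group $\Gm$ has the approximation property precisely when
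\[
\Cu(\Gm)^{\Gm}\otimes S=(\Cu(\Gm)\otimes S)^{\Gm}
\]
for every closed space $S$ of compact operators. We give a short direct proof, without Fubini products or the operator approximation property. If the approximation property fails, then some compact operator on $l^{2}\Gm$ lies outside the closed span of its own diagonals, and this span is a space $S$ for which the identity is false.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gm$ is a countable discrete group and $\delta_{s}\in l^{2}\Gm$ is the indicator function of $s\in\Gm$. An operator $T\in\B(l^{2}\Gm)$ has matrix entries $T_{s,t}=\langle T\delta_{t},\delta_{s}\rangle$, and the matrix units are written $e_{s,t}$. A matrix has \emph{finite width} if $st^{-1}$ takes only finitely many values on its support.

The \emph{uniform Roe algebra} $\Cu(\Gm)$ is the norm closure of the bounded operators of finite width. It contains the compact operators $\K(l^{2}\Gm)$, as well as the $C^{*}$-algebra $\Cl(\Gm)$ generated by the translations $\lambda(g)\delta_{s}=\delta_{gs}$. The group is called \emph{exact} when $\Cl(\Gm)$ is an exact $C^{*}$-algebra.

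Conjugation by the unitaries $\rho(g)\delta_{s}=\delta_{sg^{-1}}$ gives an action of $\Gm$ on $\B(l^{2}\Gm)$ and on $\Cu(\Gm)$. An operator $T$ is invariant exactly when $T_{s,t}=T_{st^{-1},e}$ for all $s,t$. The invariant operators form the group von Neumann algebra $L(\Gm)$.

By an \emph{operator space} we mean a norm closed linear space of operators on a Hilbert space, and $\otimes$ is the spatial tensor product. With the trivial action on an operator space $S$, we get
\begin{equation}\label{eq incl}
\Cl(\Gm)\otimes S\subseteq\Cu(\Gm)^{\Gm}\otimes S\subseteq(\Cu(\Gm)\otimes S)^{\Gm}.
\end{equation}
For $S=\mathbb C$, equality is Roe's \emph{invariant translation approximation property} \cite[11.5.3]{Roe}.

Write $B_{2}(\Gm)$ for the completely bounded multipliers of the Fourier algebra $A(\Gm)$, and $Q(\Gm)$ for the closed span of the point evaluations in $B_{2}(\Gm)^{*}$. Equivalently, $Q(\Gm)$ is the closure of $l^{1}\Gm$ in $B_{2}(\Gm)^{*}$. The natural pairing identifies $B_{2}(\Gm)$ isometrically with $Q(\Gm)^{*}$ \cite[Proposition 1.10]{DCH}.

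\begin{defn}[{Haagerup--Kraus \cite[Definition 1.1]{HK}}]
The \emph{approximation property} (AP) holds for $\Gm$ if some net in $A(\Gm)$ converges to the constant function $1$ in the topology $\sigma(B_{2}(\Gm),Q(\Gm))$.
\end{defn}

Let $H$ be a separable Hilbert space of infinite dimension. Zacharias \cite[Theorem 3.2]{Zac} showed that, for exact groups, the AP is equivalent to the equality of the two outer terms of \eqref{eq incl} for all $S\subseteq\K(H)$. He asked whether the second inclusion is always an equality. Katsura and Uuye answered this with the theorem that is the subject of this note.

\begin{thm}[Katsura--Uuye \cite{KU}]\label{thm main}
For a countable discrete exact group $\Gm$, these three conditions are equivalent.
\begin{enumerate}
\item\label{it AP} $\Gm$ has the AP.
\item\label{it K} Every operator space $S\subseteq\K(H)$ satisfies $\Cu(\Gm)^{\Gm}\otimes S=(\Cu(\Gm)\otimes S)^{\Gm}$.
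\item\label{it B} Every operator space $S\subseteq\B(H)$ satisfies $\Cu(\Gm)^{\Gm}\otimes S=(\Cu(\Gm)\otimes S)^{\Gm}$.
\end{enumerate}
\end{thm}

\begin{ex}
Condition (\ref{it K}) fails for $SL_{3}(\mathbb Z)$, which is exact \cite[Section 5.4]{BO} and lacks the AP \cite{LS}.
\end{ex}

The proof in \cite{KU} expresses fixed points as Fubini products. It then uses the nuclearity of $\Cu(\Gm)$, and both directions of Kraus's slice map theorem \cite{Kra}, to show that (\ref{it K}) gives $\Cu(\Gm)^{\Gm}$ the operator approximation property (OAP). It concludes with Zacharias's theorem and an extension of \cite[Theorem 2.1]{HK} to the inclusion $\Cl(\Gm)\to L(\Gm)$. The theory of Fubini products is surveyed in \cite{UZ}. Recently Chung \cite{Chu} developed $l^{p}$ versions of these tools and of the theorem.

The proof below uses none of these results. We construct a compact operator $a$ on $l^{2}\Gm$ from the failure of the AP, let $S$ be the closed span of its diagonals, and check directly that the image of $a$ under $e_{s,t}\mapsto\lambda(st^{-1})\otimes e_{s,t}$ violates (\ref{it K}). Besides basic functional analysis, we quote only the standard descriptions of $B_{2}(\Gm)$ and of exactness by kernels, Theorems~\ref{thm BF} and~\ref{thm Oz}. Both also underlie the earlier proof. Section~\ref{sec other} recovers the version of the theorem in which exactness is not a standing assumption.

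\begin{rem}
The simplification comes from the choice of $a$ and $S$. The individual techniques are known.
\begin{enumerate}[(i)]
\item Proposition~\ref{prop fejer} and its proof are essentially those of Zacharias \cite{Zac}. So is the use of positive definite kernels to approximate matrices with entries in $S$. Related characterisations of the AP by Fourier series in crossed products are due to Suzuki \cite[Proposition 3.4]{Suz} and Crann--Neufang \cite{CN}.
\item The proof of Proposition~\ref{prop compact} is a variant of the description of $Q(\Gm)$ in \cite[Proposition 1.5]{HK}, which follows Grothendieck's treatment of the approximation property for Banach spaces. The AP is related to multipliers on $\K(l^{2}\Gm)$ in \cite[Section 3.2]{LS}.
\item In Subsection~\ref{sec inv}, $\pi$ is the usual dual coaction, and $V$ is the isometry from Haagerup's construction of multipliers out of completely bounded maps (cf.\ \cite[Section 12.3]{BO}).
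\end{enumerate}
\end{rem}

\section{Proof of the Main Theorem (\ref{thm main})}

\subsection{Schur Multipliers}
These are the two results that we quote.

\begin{thm}[{Bo\.zejko--Fendler \cite{BF}, cf.\ \cite[Appendix D]{BO}}]\label{thm BF}
For $u\in B_{2}(\Gm)$, the formula $m_{u}(T)_{s,t}=u(st^{-1})T_{s,t}$ defines a completely bounded map on $\B(l^{2}\Gm)$, and
\[
\|m_{u}\|=\|m_{u}\|_{\mathrm{cb}}=\|u\|_{B_{2}}.
\]
\end{thm}

\begin{thm}[{Ozawa \cite[Theorem 3]{Oza}}]\label{thm Oz}
Suppose that $\Gm$ is exact. Given a finite set $E\subseteq\Gm$ and $\varepsilon>0$, there is a positive definite kernel $k\colon\Gm\times\Gm\to\mathbb C$ of finite width such that $|k(s,t)-1|<\varepsilon$ whenever $st^{-1}\in E$.
\end{thm}

We view $x\in\B(l^{2}\Gm)\otimes S$ as a matrix with entries $x_{s,t}\in S$. The map $m_{u}\otimes\id_{S}$ multiplies $x_{s,t}$ by $u(st^{-1})$, and we denote it again by $m_{u}$.

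\begin{defn}
For $g\in\Gm$, the \emph{$g$-th diagonal} of $x$ is $D_{g}(x)=m_{\delta_{g}}(x)$. We put
\[
D(x)=\overline{\operatorname{span}}\,\{D_{g}(x)\mid g\in\Gm\},
\]
where the closure is taken in norm.
\end{defn}

Comparing entries shows that
\begin{equation}\label{eq diag}
D_{g}(x)=\lambda(g)\otimes x_{g,e}\quad\text{if $x$ is invariant.}
\end{equation}

\subsection{Diagonals and the Approximation Property}
The functions $\delta_{g}$ span a dense subspace of $A(\Gm)$, whose norm dominates that of $B_{2}(\Gm)$. By the Hahn--Banach theorem, the AP is therefore equivalent to the implication
\begin{equation}\label{eq AP}
\omega\in Q(\Gm),\quad\omega(\delta_{g})=0\text{ for all }g\in\Gm\quad\Longrightarrow\quad\omega(1)=0.
\end{equation}

\begin{prop}\label{prop fejer}
If $\Gm$ has the AP, then $x\in D(x)$ for every operator space $S$ and every $x\in\Cu(\Gm)\otimes S$.
\end{prop}

\begin{proof}
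Let $\phi$ be a bounded functional on $\B(l^{2}\Gm)\otimes S$ that vanishes on $D(x)$. For $y\in\Cu(\Gm)\otimes S$, define $\omega_{y}(u)=\phi(m_{u}(y))$. By Theorem~\ref{thm BF}, $y\mapsto\omega_{y}$ is a bounded linear map into $B_{2}(\Gm)^{*}$. If $y$ has finite width, then $\omega_{y}(u)=\sum_{g}u(g)\phi(D_{g}(y))$ is a finite sum, so $\omega_{y}\in Q(\Gm)$. Such $y$ are dense, so $\omega_{x}\in Q(\Gm)$. Since $\omega_{x}(\delta_{g})=0$ for all $g$, \eqref{eq AP} gives $\phi(x)=\omega_{x}(1)=0$. Hence $x\in D(x)$ by the Hahn--Banach theorem.
\end{proof}

For the converse, compact scalar matrices are enough.

\begin{prop}\label{prop compact}
If $\Gm$ does not have the AP, then $a\notin D(a)$ for some $a\in\K(l^{2}\Gm)$.
\end{prop}

\begin{proof}
The group is infinite, since otherwise $1\in A(\Gm)$. Choose $\omega\in Q(\Gm)$ violating \eqref{eq AP}. It suffices to find a compact operator $a$ and a bounded functional $\phi$ on $\B(l^{2}\Gm)$ with
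\begin{equation}\label{eq rep}
\omega(u)=\phi(m_{u}(a)),\qquad u\in B_{2}(\Gm).
\end{equation}
Indeed, $\phi$ then vanishes on $D(a)$, whereas $\phi(a)=\omega(1)\neq0$.

For a finite set $F\subseteq\Gm$, let $p_{F}$ be the projection onto $l^{2}F$ and let $M_{F}=p_{F}\B(l^{2}\Gm)p_{F}$. Consider the set $N$ of all functionals
\[
u\mapsto\psi(m_{u}(b)),\qquad F\text{ finite},\quad b\in M_{F},\quad\psi\in M_{F}^{*},\quad\|b\|\le1,\quad\|\psi\|\le1.
\]
Each is a finite combination of point evaluations, so $N\subseteq Q(\Gm)$. The norm of an operator is the supremum of the norms of its compressions by the $p_{F}$, and $m_{u}$ commutes with these compressions. Thus
\[
\sup_{\nu\in N}|\nu(u)|=\|m_{u}\|=\|u\|_{B_{2}}.
\]
This says that the map $l^{1}(N)\to Q(\Gm)$, $c\mapsto\sum_{\nu}c_{\nu}\nu$, is a contraction with isometric adjoint. Such a map is surjective \cite[Theorem 4.13]{Rud}. Hence there are triples $(F_{n},b_{n},\psi_{n})$ as above and scalars $c_{n}$ with
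\[
\omega(u)=\sum_{n\ge1}c_{n}\psi_{n}(m_{u}(b_{n})),\qquad\sum_{n\ge1}|c_{n}|<\infty.
\]

For $g\in\Gm$, the automorphism $\theta=\Ad\rho(g^{-1})$ commutes with every $m_{u}$. So replacing $(F_{n},b_{n},\psi_{n})$ by $(F_{n}g,\theta(b_{n}),\psi_{n}\circ\theta^{-1})$ does not change the $n$-th term. A given finite set meets $F_{n}g$ for only finitely many $g$. As $\Gm$ is infinite, we may therefore arrange inductively that the $F_{n}$ are pairwise disjoint.

Choose positive numbers $\varepsilon_{n}\to0$ with $\sum_{n}|c_{n}|/\varepsilon_{n}<\infty$, and set
\[
a=\sum_{n\ge1}\varepsilon_{n}b_{n},\qquad
\phi(T)=\sum_{n\ge1}\frac{c_{n}}{\varepsilon_{n}}\,\psi_{n}(p_{F_{n}}Tp_{F_{n}}).
\]
The functional $\phi$ is bounded. The operator $a$ is a direct sum of finite blocks with norms tending to zero, so it is compact. Finally, $p_{F_{n}}m_{u}(a)p_{F_{n}}=\varepsilon_{n}m_{u}(b_{n})$, which gives \eqref{eq rep}.
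\end{proof}

\subsection{An Invariant Element}\label{sec inv}
The operators $\lambda(st^{-1})\otimes e_{s,t}$ satisfy the relations of matrix units. They therefore define a $*$-homomorphism
\[
\pi\colon\K(l^{2}\Gm)\to\Cl(\Gm)\otimes\K(l^{2}\Gm),\qquad\pi(e_{s,t})=\lambda(st^{-1})\otimes e_{s,t}.
\]
Note also that $D(a)\subseteq\K(l^{2}\Gm)$ for compact $a$, because each $D_{g}$ is bounded and preserves finitely supported matrices.

\begin{prop}\label{prop pi}
Let $a\in\K(l^{2}\Gm)$ and $S=D(a)$.
\begin{enumerate}[\upshape(i)]
\item If $\Gm$ is exact, then $\pi(a)\in(\Cu(\Gm)\otimes S)^{\Gm}$.
\item If $\pi(a)\in L(\Gm)\otimes S$, then $a\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $E_{n}$ be finite sets that contain $e$ and increase to $\Gm$. Take the kernel $k_{n}$ given by Theorem~\ref{thm Oz} for $E_{n}$ and $1/n$. Entrywise multiplication by $k_{n}$ is a completely positive map $\Phi_{n}$ on $\B(l^{2}\Gm)$, with $\|\Phi_{n}\|_{\mathrm{cb}}=\sup_{s}k_{n}(s,s)\le2$. For each $g$,
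\[
\|\Phi_{n}(\lambda(g))-\lambda(g)\|=\sup_{t}|k_{n}(gt,t)-1|\longrightarrow0.
\]
By the uniform bound, $\Phi_{n}\otimes\id$ converges pointwise in norm to the identity on $\Cl(\Gm)\otimes\K(l^{2}\Gm)$.

For fixed $n$, the operators $\Phi_{n}(\lambda(g))$ lie in $\Cu(\Gm)$, and only finitely many are nonzero, since $k_{n}$ has finite width. Moreover,
\[
(\Phi_{n}\otimes\id)(\pi(a))=\sum_{g}\Phi_{n}(\lambda(g))\otimes D_{g}(a),
\]
because both sides are bounded linear functions of $a\in\K(l^{2}\Gm)$ that agree on matrix units. The right side belongs to $\Cu(\Gm)\otimes S$, and hence so does the limit $\pi(a)$. This element is invariant, as it lies in $\Cl(\Gm)\otimes\K(l^{2}\Gm)$.

(ii) Let $V\colon l^{2}\Gm\to l^{2}\Gm\otimes l^{2}\Gm$ be the isometry $V\delta_{s}=\delta_{s}\otimes\delta_{s}$. Then $V^{*}(y\otimes b)V$ is the entrywise product of $y$ and $b$. In particular $V^{*}\pi(e_{s,t})V=e_{s,t}$, so $V^{*}\pi(a)V=a$ by continuity. An operator $y\in L(\Gm)$ is constant on each diagonal, so
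\[
V^{*}(y\otimes D_{g}(a))V=y_{g,e}\,D_{g}(a)\in S.
\]
The tensors $y\otimes D_{g}(a)$ span a dense subspace of $L(\Gm)\otimes S$. Thus $V^{*}(L(\Gm)\otimes S)V\subseteq S$, and the hypothesis gives $a=V^{*}\pi(a)V\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
(\ref{it AP}) $\Rightarrow$ (\ref{it B}). Let $x\in(\Cu(\Gm)\otimes S)^{\Gm}$. Proposition~\ref{prop fejer} and \eqref{eq diag} give $x\in D(x)\subseteq\Cl(\Gm)\otimes S$. So the three spaces in \eqref{eq incl} coincide.

(\ref{it B}) $\Rightarrow$ (\ref{it K}). This holds because $\K(H)\subseteq\B(H)$.

(\ref{it K}) $\Rightarrow$ (\ref{it AP}). Suppose that the AP fails. Then $\Gm$ is infinite, and we may take $H=l^{2}\Gm$. Proposition~\ref{prop compact} provides a compact operator $a$ outside $S=D(a)\subseteq\K(H)$. By Proposition~\ref{prop pi}, $\pi(a)$ lies in $(\Cu(\Gm)\otimes S)^{\Gm}$ but not in $L(\Gm)\otimes S$. The latter space contains $\Cu(\Gm)^{\Gm}\otimes S$, so (\ref{it K}) fails.
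\end{proof}

\section{Other Forms of the Theorem}\label{sec other}

Groups with the AP are known to be exact \cite{HK}. Since this also follows from Proposition~\ref{prop fejer}, the same argument yields the formulation given in the abstract of \cite{KU}. We state it together with the criterion in terms of compact operators.

\begin{thm}
For an arbitrary countable discrete group $\Gm$, each of these conditions is equivalent to the AP.
\begin{enumerate}[\upshape(i)]
\item Every compact operator on $l^{2}\Gm$ lies in the norm closed span of its diagonals.
\item $\Gm$ is exact, and $\Cu(\Gm)^{\Gm}\otimes S=(\Cu(\Gm)\otimes S)^{\Gm}$ for every operator space $S\subseteq\K(H)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), combine Proposition~\ref{prop compact} with the case $S=\mathbb C$ of Proposition~\ref{prop fejer}.

For (ii), by Theorem~\ref{thm main} it remains to see that the AP implies exactness. Let $q\colon B\to B/J$ be a quotient map of $C^{*}$-algebras, and let $x\in\Cl(\Gm)\otimes B$ satisfy $(\id\otimes q)(x)=0$. Then $x$ is invariant and all its entries lie in $J$. Proposition~\ref{prop fejer} and \eqref{eq diag} give $x\in D(x)\subseteq\Cl(\Gm)\otimes J$. Hence $\ker(\id\otimes q)=\Cl(\Gm)\otimes J$, as required.
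\end{proof}

\end{document}
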